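\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\Gdim}{\operatorname{Gdim}}
\newcommand{\rGdim}{\operatorname{\tilde{G}dim}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\rG}{\tilde{\mathrm{G}}}
\newcommand{\fpi}{(FP)_{\infty}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\m}{\mathfrak{m}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[The Auslander-Bridger formula via Koszul cohomology]{A short proof of the Auslander-Bridger formula for non-Noetherian rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

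\begin{abstract}
The Auslander-Bridger formula of Hummel and Marley is deduced from a single isomorphism, which describes the lowest Koszul cohomology of a module of finite Gorenstein dimension. The proof covers both coherent and arbitrary quasi-local rings, and it uses no regular sequences and no change of rings.
\end{abstract}

\subjclass[2020]{Primary 13D05; Secondary 13C15, 13D07}
\keywords{Gorenstein dimension, coherent ring, Koszul complex, depth}

\maketitle

\section{Introduction}

Auslander and Bridger \cite{AB} showed that over a Noetherian local ring, a nonzero finitely generated module $M$ of finite Gorenstein dimension (G-dimension) satisfies $\depth M+\Gdim_RM=\depth R$. McDowell \cite{McD} carried this formula over to the coherent rings that he called pseudo-Noetherian. Working with the depth of Barger \cite{Bar}, Hochster \cite{Hoc} and Northcott \cite{Nor}, Hummel and Marley extended it to all quasi-local coherent rings and, in terms of a restricted G-dimension $\rGdim$, to all quasi-local rings. The purpose of this paper is to give a short proof of both of their statements \cite[Corollary 4.5 and Theorem 4.4]{HM}:

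\begin{thm}[Hummel-Marley]\label{main}
Let $M$ be a nonzero module over a quasi-local ring $R$.
\begin{enumerate}
\item If $R$ is coherent, $M$ is finitely presented, and $\Gdim_RM<\infty$, then
$$\depth M+\Gdim_RM=\depth R.$$
\item If $\rGdim_RM<\infty$, then
$$\depth M+\rGdim_RM=\depth R.$$
\end{enumerate}
\end{thm}

The proof in \cite{HM}, the only one we know of in this generality, is an induction on $\depth R$. It adjoins indeterminates to produce non-zero-divisors, so it has to follow G-dimension through faithfully flat extensions and through reduction modulo a non-zero-divisor. Rings of depth zero and of infinite depth each need their own argument.

We stay over $R$ and make one computation instead. Let $\x$ be a finite sequence in the maximal ideal, and let $d$ be the first degree in which the Koszul cohomology $H^*(\x;R)$ is nonzero. If $M$ has G-dimension $g$, we show that
\begin{equation}\label{key}
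H^{i-g}(\x;M)\cong\Hom_R\bigl(\Ext^g_R(M,R),H^i(\x;R)\bigr)\qquad\text{for all } i\le d.
\end{equation}
Once $\x$ includes the entries of a minimal presentation matrix of $\Ext^g_R(M,R)$, the right side is a direct sum of copies of $H^i(\x;R)$, and the formula can be read off. This gives slightly more than Theorem \ref{main}: the formula already holds for depth with respect to every sufficiently large finitely generated proper ideal, and such depths are finite even when $\depth R$ is not.

Several of the ideas have precedents. The closest is the derived category proof for Noetherian rings, which goes back to Foxby and computes depth from the isomorphism $M\simeq\mathbf{R}\!\Hom_R(\mathbf{R}\!\Hom_R(M,R),R)$; see \cite{Yas}, \cite[Chapter 2]{Chr} and \cite[Theorem 3.14]{Chr2}. That proof measures depth by Ext from the residue field, which does not compute depth over non-Noetherian rings. One may view \eqref{key} as an elementary Koszul version of its lowest-degree term, obtained without first proving derived reflexivity. The fact that a minimal matrix acts as zero on the cohomology that measures depth is familiar from the Auslander-Buchsbaum formula, and Ma\c{s}ek \cite{Mas} uses it for modules of G-dimension zero over Noetherian rings. For finite free resolutions, Koszul complexes are used in a similar way by Iyengar \cite{Iye} and Coquand \cite{Coq}.

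Section two fixes notation and lists the standard facts that we quote. Section three proves \eqref{key}, along with the nonvanishing of $\Ext^g_R(M,R)$. Section four derives Theorem \ref{main} and shows by an example that finite presentation cannot be omitted from part (1).

\section{Preliminaries}

In what follows, $R$ is a commutative ring with a unique maximal ideal $\m$, not assumed to be Noetherian, and $N^*$ stands for $\Hom_R(N,R)$. The ring is \emph{coherent} when its finitely generated ideals are finitely presented. A module is $\fpi$ when it has a resolution by finitely generated free modules.

\begin{lemma}\label{finite}
The following hold:
\begin{enumerate}
\item If two terms of a short exact sequence are $\fpi$, then all three are.
\item If $R$ is coherent and $M$ is finitely presented, then $\Ext^i_R(M,R)$ is finitely presented for every $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
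Part (1) is \cite[Proposition 1.4]{Bie}. When $R$ is coherent, the finitely presented modules are closed under kernels and cokernels \cite[Chapter 2]{Gla}. So $M$ has a resolution by finitely generated free modules, and the dual of this resolution has finitely presented cohomology.
\end{proof}

Let $\x=x_1,\dots,x_n$ be a sequence in $\m$. We write $K$ for the cohomological Koszul complex on $\x$, a complex of finitely generated free modules in degrees $0,\dots,n$, and we put $H^i(\x;N)=H^i(K\otimes_RN)$ for $i\in\mathbb Z$. The ideal $(\x)$ annihilates these modules, one has $H^n(\x;N)\cong N/(\x)N$, and each short exact sequence of modules induces a long exact sequence in $H^*(\x;-)$; see \cite[Section 1.6]{BH}.

Let $N$ be a nonzero finitely generated module and $I\subseteq\m$ an ideal. Following Hochster \cite{Hoc}, $\depth_IN$ is the supremum of the lengths of the $(N\otimes_RS)$-regular sequences in $IS$, where $S$ ranges over the faithfully flat $R$-algebras, and $\depth N=\depth_{\m}N$. Evidently $\depth_IN$ does not decrease when $I$ is enlarged. Beyond this we need only the classical Koszul description of depth, which is often taken as the definition:

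\begin{prop}\label{depth}
Let $N$ be a nonzero finitely generated $R$-module.
\begin{enumerate}
\item If $I=(\x)\subseteq\m$, then $\depth_IN=\min\{i\mid H^i(\x;N)\neq0\}$.
\item $\depth N=\sup\{\depth_IN\mid I\subseteq\m \text{ finitely generated}\}$.
\end{enumerate}
\end{prop}

\begin{proof}
See \cite{Hoc}, \cite[Chapter 7]{Gla} or \cite[Section 9.1]{BH}.
\end{proof}

\section{Gorenstein dimension and Koszul cohomology}

We use the two classes of modules considered in \cite{HM}, the first of which comes from \cite{AB}.

\begin{defn}
The class $\G(R)$ consists of the finitely generated modules $G$ such that the biduality map $G\to G^{**}$ is bijective and
$$\Ext^j_R(G,R)=0=\Ext^j_R(G^*,R)\qquad\text{for all } j>0.$$
The subclass $\rG(R)$ consists of those $G\in\G(R)$ for which $G$ and $G^*$ are $\fpi$. An exact sequence
\begin{equation}\label{res}
0\to G_g\to\cdots\to G_1\to G_0\to M\to0
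\end{equation}
with all $G_j$ in $\G(R)$ is a \emph{G-resolution of length $g$}. The least $g$ for which one exists is $\Gdim_RM$. Requiring all $G_j$ to lie in $\rG(R)$ defines $\rGdim_RM$ in the same way.
\end{defn}

For the next two results, fix a finite sequence $\x$ in $\m$, write $H^i(-)$ for $H^i(\x;-)$, and let $d=\depth_{(\x)}R$. Thus $H^i(R)=0$ for $i<d$. We first treat the modules in $\G(R)$.

\begin{lemma}\label{base}
For $G\in\G(R)$ and $i\le d$ there is an isomorphism
$$H^i(G)\cong\Hom_R(G^*,H^i(R)),$$
natural in $G$. In particular, $H^i(G)=0$ for $i<d$.
\end{lemma}

\begin{proof}
Since $G\cong\Hom_R(G^*,R)$ and each $K^i$ is finitely generated and free, there is a natural isomorphism of complexes $K\otimes_RG\cong\Hom_R(G^*,K)$.

Let $B^i\subseteq Z^i\subseteq K^i$ be the coboundaries and cocycles of $K$. For $i\le d$ we have $Z^{i-1}=B^{i-1}$, so the sequence
$$0\to B^{i-1}\to K^{i-1}\to B^i\to0$$
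is exact. As $B^i=0$ for $i\le0$ and $\Ext^j_R(G^*,R)=0$ for $j>0$, induction on $i$ gives $\Ext^j_R(G^*,B^i)=0$ for all $j>0$ and $i\le d$.

Now fix $i\le d$. The cocycles of $\Hom_R(G^*,K)$ in degree $i$ are $\Hom_R(G^*,Z^i)$. The coboundaries are $\Hom_R(G^*,B^i)$, because $\Ext^1_R(G^*,B^{i-1})=0$. The quotient is $\Hom_R(G^*,Z^i/B^i)$, because $\Ext^1_R(G^*,B^i)=0$. All of these identifications are natural in $G$.
\end{proof}

Dimension shifting now yields \eqref{key}:

\begin{prop}\label{shift}
If $M$ has a G-resolution of length $g$, then
$$H^{i-g}(M)\cong\Hom_R\bigl(\Ext^g_R(M,R),H^i(R)\bigr)\qquad\text{for all } i\le d.$$
\end{prop}

\begin{proof}
We argue by induction on $g$, the case $g=0$ being Lemma \ref{base}. Let $g\ge1$, let $N$ be the kernel of $G_0\to M$ in \eqref{res}, and put $W=H^i(R)$. We have $H^{i-g}(G_0)=0$ by Lemma \ref{base}, and $\Ext^g_R(G_0,R)=0$. Hence $0\to N\to G_0\to M\to0$ gives exact sequences
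\begin{gather*}
0\to H^{i-g}(M)\to H^{i-g+1}(N)\to H^{i-g+1}(G_0),\\
\Ext^{g-1}_R(G_0,R)\to\Ext^{g-1}_R(N,R)\to\Ext^g_R(M,R)\to0.
\end{gather*}

If $g=1$, then $N\cong G_1$ lies in $\G(R)$. By the first sequence and the naturality in Lemma \ref{base}, $H^{i-1}(M)$ is isomorphic to the kernel of $\Hom_R(N^*,W)\to\Hom_R(G_0^*,W)$. By the second sequence, this kernel is $\Hom_R(\Ext^1_R(M,R),W)$.

If $g\ge2$, then both terms involving $G_0$ vanish. So $H^{i-g}(M)\cong H^{i-(g-1)}(N)$ and $\Ext^g_R(M,R)\cong\Ext^{g-1}_R(N,R)$, and the induction hypothesis for $N$ finishes the proof.
\end{proof}

The remaining ingredient is well known (compare \cite[Lemma 1.2.6]{Chr} and \cite[Corollary 3.6, Lemma 3.15]{HM}). We prove it directly from the definitions.

\begin{lemma}\label{top}
Let $M\neq0$, and let $g$ be either $\Gdim_RM$ or $\rGdim_RM$, assumed finite. Then $\Ext^g_R(M,R)$ is nonzero. In the second case it is also finitely presented.
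\end{lemma}

\begin{proof}
If $g=0$, then $M^{**}\cong M\neq0$ forces $M^*\neq0$, and in the second case $M^*$ is $\fpi$. Let $g\ge1$, and take a resolution \eqref{res} by modules in the relevant class. Define $C$ by the exact sequence
\begin{equation}\label{tail}
0\to G_g\to G_{g-1}\to C\to0.
\end{equation}
Dimension shifting gives $\Ext^1_R(C,R)\cong\Ext^g_R(M,R)$, so the sequence
\begin{equation}\label{dual}
0\to C^*\to G_{g-1}^*\to G_g^*\to\Ext^g_R(M,R)\to0
\end{equation}
is exact. In the second case this presents $\Ext^g_R(M,R)$ as a cokernel of a map of finitely presented modules, so it is finitely presented.

Suppose that $\Ext^g_R(M,R)=0$. Then $\Ext^1_R(C,R)=0$, and \eqref{tail} gives $\Ext^j_R(C,R)=0$ for $j\ge2$. Moreover, \eqref{dual} is now a short exact sequence. Dualizing it shows that $\Ext^j_R(C^*,R)=0$ for $j>0$ and that $0\to G_g^{**}\to G_{g-1}^{**}\to C^{**}\to0$ is exact. Comparison with \eqref{tail} shows that $C\to C^{**}$ is bijective. Thus $C\in\G(R)$, and in the second case $C\in\rG(R)$ by part (1) of Lemma \ref{finite}. Replacing $G_g\to G_{g-1}$ by $C$ shortens the resolution, contrary to the choice of $g$.
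\end{proof}

\section{The Auslander-Bridger formula}

Both parts of Theorem \ref{main} are cases of the following statement, whose only finiteness hypothesis beyond the G-resolution concerns one Ext module.

\begin{thm}\label{AB}
Suppose that $M$ has a G-resolution of length $g$ and that $E=\Ext^g_R(M,R)$ is nonzero and finitely presented. Then there is a finitely generated ideal $J\subseteq\m$ such that
$$\depth_IM+g=\depth_IR$$
for every finitely generated ideal $I$ with $J\subseteq I\subseteq\m$. Consequently, $\depth M+g=\depth R$.
\end{thm}

\begin{proof}
A minimal generating set of $E$ gives a presentation $R^b\to R^a\to E\to0$ with $a\ge1$ whose matrix has entries in $\m$. Let $J$ be the ideal generated by these entries. Then $\Hom_R(E,W)\cong W^a$ for every module $W$ annihilated by $J$.

Let $I=(\x)$ satisfy $J\subseteq I\subseteq\m$, and put $d=\depth_IR$. Since $I$ annihilates $H^i(\x;R)$, Proposition \ref{shift} reads
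$$H^{i-g}(\x;M)\cong H^i(\x;R)^a\qquad\text{for all } i\le d.$$
The right side is zero for $i<d$ and nonzero for $i=d$. Therefore $\depth_IM=d-g$ by part (1) of Proposition \ref{depth}.

Every finitely generated ideal in $\m$ is contained in such an $I$. By part (2) of Proposition \ref{depth}, taking the supremum over $I$ gives $\depth M+g=\depth R$, whether or not $\depth R$ is finite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $g=\Gdim_RM$ in part (1) and $g=\rGdim_RM$ in part (2). In both cases $M$ has a G-resolution of length $g$, and $\Ext^g_R(M,R)\neq0$ by Lemma \ref{top}. This module is finitely presented, by Lemma \ref{finite} in the first case and by Lemma \ref{top} in the second. So Theorem \ref{AB} applies.
\end{proof}

The hypothesis that $M$ be finitely presented appears in the abstract of \cite{HM} and in Corollary 4.5 there, but it is not repeated in the introductory statement \cite[Theorem 1.1]{HM}. It has to be understood in that statement too, as a standard self-injective ring shows.

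\begin{example}
Let $k$ be a field, $D=k[[t]]$ and $T=k((t))/D$. Let $R=D\oplus T$ be the trivial extension, in which $T$ is an ideal of square zero. Then $R$ is quasi-local and coherent, and $M=R/T$ satisfies
$$\Gdim_RM=0,\qquad \depth M=1,\qquad \depth R=0.$$
\end{example}

\begin{proof}
For $n\ge0$ let $e_n\in T$ be the class of $t^{-n}$. As $T$ is a divisible $D$-module, every principal ideal of $R$ is one of the ideals $t^nR=t^nD\oplus T$ or $e_nR=De_n$. These form a chain, so they are all of the finitely generated ideals, and $\m=tR$ is the only maximal ideal. Since $(0:_Rt^n)=e_nR$ and $(0:_Re_n)=t^nR$, the ring is coherent.

Let $\pi\colon R\to T$ be the projection. Because $\Hom_D(T,T)=D$, the $R$-linear map $R\to\Hom_D(R,T)$ sending $r$ to $s\mapsto\pi(rs)$ is bijective. As $T$ is injective over $D$, it follows that $R$ is self-injective. Hence the Ext conditions defining $\G(R)$ hold for every module. Also $M^*=(0:_RT)=T$, and by self-injectivity every map $T\to R$ is multiplication by an element of $R$, which is unique modulo $(0:_RT)=T$. Thus $M\to M^{**}$ is bijective, and $M\in\G(R)$.

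Finally, $t$ generates $\m$, annihilates $e_1\neq0$, and is a non-zero-divisor on $M\cong D$. Proposition \ref{depth} gives $\depth R=0$ and $\depth M=1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB}
M.~Auslander and M.~Bridger, \emph{Stable module theory}, Mem. Amer. Math. Soc., No. 94, 1969.

\bibitem{Bar}
S.~F. Barger, \emph{A theory of grade for commutative rings}, Proc. Amer. Math. Soc. \textbf{36} (1972), 365--368.

\bibitem{Bie}
R.~Bieri, \emph{Homological dimension of discrete groups}, Queen Mary College Mathematics Notes, London, 1976.

\bibitem{BH}
W.~Bruns and J.~Herzog, \emph{Cohen-Macaulay rings}, Cambridge Stud. Adv. Math., vol.~39, Cambridge University Press, 1993.

\bibitem{Chr}
L.~W. Christensen, \emph{Gorenstein dimensions}, Lecture Notes in Math., vol. 1747, Springer, 2000.

\bibitem{Chr2}
L.~W. Christensen, \emph{Semi-dualizing complexes and their Auslander categories}, Trans. Amer. Math. Soc. \textbf{353} (2001), 1839--1883.

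\bibitem{Coq}
T.~Coquand, \emph{Auslander-Buchsbaum-Hochster}, note, 2010, \texttt{www.cse.chalmers.se/\textasciitilde coquand/exact1.pdf}.

\bibitem{Gla}
S.~Glaz, \emph{Commutative coherent rings}, Lecture Notes in Math., vol. 1371, Springer, 1989.

\bibitem{Hoc}
M.~Hochster, \emph{Grade-sensitive modules and perfect modules}, Proc. London Math. Soc. (3) \textbf{29} (1974), 55--76.

\bibitem{HM}
L.~Hummel and T.~Marley, \emph{The Auslander-Bridger formula and the Gorenstein property for coherent rings}, J. Commut. Algebra \textbf{1} (2009), 283--314. Numbering as in arXiv:0809.1595.

\bibitem{Iye}
S.~Iyengar, \emph{Depth for complexes, and intersection theorems}, Math. Z. \textbf{230} (1999), 545--567.

\bibitem{Mas}
V.~Ma\c{s}ek, \emph{Gorenstein dimension of modules}, arXiv:math/9809121.

\bibitem{McD}
K.~McDowell, \emph{A codimension theorem for pseudo-Noetherian rings}, Trans. Amer. Math. Soc. \textbf{214} (1975), 179--185.

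\bibitem{Nor}
D.~G. Northcott, \emph{Finite free resolutions}, Cambridge Tracts in Math., No. 71, Cambridge University Press, 1976.

\bibitem{Yas}
S.~Yassemi, \emph{G-dimension}, Math. Scand. \textbf{77} (1995), 161--174.

\end{thebibliography}

\end{document}
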